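# Connection problem for the complex mKdV equation: isomonodromy method and self-similar solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article solves the similarity reduction of the focusing complex modified Korteweg–de Vries equation under scaling combined with phase rotation. In the first part we prove that every solution of the reduced equation is global and is labelled by three free complex Stokes multipliers. We then determine its behaviour at both infinities, with connection formulas and error bounds. No smallness, reality or genericity is assumed. In the second part we determine which self-similar solutions have initial data. We also prove that every unfolded pair of logarithmic spirals in space, with common axis and winding rate, generates exactly one self-similar solution of the associated curve flow.

## 1. Introduction

A Lax pair is evidence that a nonlinear ordinary differential equation (ODE) is integrable, but it does not by itself describe the solutions. For that one must invert the spectral problem and relate the behaviours at the two ends of the real axis. Two techniques are involved.

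- **Similarity reductions.** A Lie symmetry that moves the spectral parameter turns the Lax pair of an evolution equation into a linear ODE in that parameter [1, 2].
- **Isomonodromy method.** The Stokes multipliers of this linear ODE are constants of motion. They define a Riemann–Hilbert (RH) problem, whose asymptotic analysis gives connection formulas [3, 6].

We apply them to the complex modified Korteweg–de Vries (mKdV) equation

$$u_t+u_{xxx}+6|u|^2u_x=0.\tag{1}$$

Albares, Estévez, González-Parra and del Olmo [1] computed the Lie symmetries of its spectral problem and derived a Lax pair for the scaling reduction. They discarded the phase symmetry, and integrated the reduced equation only for real fields. The phase generator is central in the symmetry algebra, so it cannot be removed by conjugation. Keeping it gives

$$u=\tau^{-1-2i\nu}F(z),\qquad z=x/\tau,\qquad \tau=(3t)^{1/3},\qquad \nu\in\mathbb R,\tag{2}$$

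$$F'''+6|F|^2F'-zF'-(1+2i\nu)F=0.\tag{3}$$

In the notation of [1], $\nu=-k_4/k_1$. Equation (3) is a real system of order six.

Real solutions with $\nu=0$ satisfy the second Painlevé equation $\mathrm P_{\rm II}$. Their asymptotics are due to Its and Kapaev [4, 5], Deift and Zhou [6], and Dai and Hu [7]. Perelman and Vega [11] used them to evolve planar double spirals with small parameters, and Dunst and Kokocki [12] removed the smallness assumption. Spirals in space were studied for a different equation, the binormal flow, in [13].

For complex $F$, the spectral problem has the singularities of a degenerate Garnier system, namely the second member of the $\mathrm P_{\rm IV}$ hierarchy [8, 9]. Alameddine and Marchal [10] recently identified $\mathrm P_{\rm II}$ as a symmetric locus of that system. We know of no earlier connection formulas for (3) away from this locus.

Section 2 gives the reduced spectral problem and a first integral. Section 3 constructs the general solution (Theorem 1). Section 4 contains the main result, the connection formulas for all solutions (Theorems 2 and 3). Section 5 applies them to singular initial data (Theorem 4) and to space curves (Theorem 5). Section 6 summarizes the results.

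## 2. Similarity reduction

We use the matrices

$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad L(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad Q=\begin{pmatrix}0&F\\-\overline F&0\end{pmatrix}.$$

Conjugation by $J$ sends $\sigma$, $L(s)$, $U(s)$ to $-\sigma$, $U(-s)$, $L(-s)$.

- **Reduced spectral problem.** Let
$$V=-4i\lambda^3\sigma+4\lambda^2Q+\lambda V_1+V_0,\qquad V_1=2i\sigma(Q'-Q^2),\qquad V_0=[Q',Q]-Q''+2Q^3.$$
For any smooth $F$, direct calculation gives
$$V_1'-[Q,V_1]=-i[\sigma,V_0],\qquad V_0'-[Q,V_0]=-Q'''-6|F|^2Q'.\tag{4}$$
Consequently (3) is the compatibility condition of
$$\Psi_z=(Q-i\lambda\sigma)\Psi,\qquad \lambda\Psi_\lambda=A\Psi,\qquad A=V+z(Q-i\lambda\sigma)+i\nu\sigma.\tag{5}$$

- **Formal solution.** The matrix $A$ is traceless, and is anti-Hermitian for real $\lambda$. Since $\det A=(4\lambda^3+z\lambda-\nu)^2+O(\lambda^2)$, the formal solution at infinity is
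$$\bigl(I+m_1/\lambda+m_2/\lambda^2+\cdots\bigr)\lambda^{i\nu\sigma}e^{-i\theta\sigma},\tag{6}$$
with $\theta=\frac43\lambda^3+z\lambda$.

- **First integral.** At $\lambda=0$ we have $A'=[Q,A]$. Hence the number $\rho\ge0$ defined by
$$\rho^2=\det A(0)=\bigl(\nu-2\operatorname{Im}\overline FF'\bigr)^2+\bigl|F''+2|F|^2F-zF\bigr|^2\tag{7}$$
is constant.

## 3. Riemann–Hilbert problem

The inverse problem and its local approximations belong to one family. Let $\theta$ be a real polynomial of degree $n$ with positive leading coefficient. The rays $\Sigma_j=\{\arg\lambda=(2j-1)\pi/2n\}$, $1\le j\le n$, divide the upper half-plane into sectors, numbered $0,\dots,n$ counterclockwise. Put $S_j=L(s_j)$ for odd $j$ and $S_j=U(s_j)$ for even $j$.

**Problem $\mathrm{RH}_n(\nu;s_1,\dots,s_n)$.** Find $\Psi$ with values in $SL(2,\mathbb C)$, bounded near $0$, whose restrictions $\Psi_j$ to the sectors are analytic and continuous up to the boundary away from $0$, such that:

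1. $\Psi_j=\Psi_{j-1}S_j$ on $\Sigma_j$;
2. $\Psi$ is unitary for $\lambda>0$, and $\Psi e^{\pi\nu\sigma}$ is unitary for $\lambda<0$;
3. $M:=\Psi e^{i\theta\sigma}\lambda^{-i\nu\sigma}=I+O(1/\lambda)$ at infinity.

By *reflection* we mean the extension $R(\lambda)=\bigl(R(\overline\lambda)^\dagger\bigr)^{-1}$ to the lower half-plane.

### 3.1 Solvability

The quotient of two solutions has no jumps and is unitary on the real axis. Its reflection is entire and tends to $I$, so the solution is unique.

For existence we adapt the argument of Fokas and Zhou [14]. Define a traceless Hermitian matrix $K$ by

$$G=S_1\cdots S_n\,e^{\pi\nu\sigma},\qquad GG^\dagger=e^{2\pi K}.\tag{8}$$

Take as unknown $Y=M$ for $|\lambda|>1$ and $Y=\Psi_j(S_1\cdots S_j)^{-1}\lambda^{-iK}$ for $|\lambda|<1$, extended by reflection. Since $e^{-\pi K}G$ is unitary, $Y$ has no jump on the real axis. It jumps on the $2n$ rays outside the unit circle, and on the circle itself. On the upper semicircle the jump is

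$$v=\lambda^{iK}S_1\cdots S_j\,e^{i\theta\sigma}\lambda^{-i\nu\sigma}.$$

This expression is unitary for real $\lambda$ near $\pm1$, so it joins its reflection analytically.

All the jumps are piecewise analytic and unimodular. They tend exponentially to $I$ at infinity, and their cyclic product at each node is $I$. Such a problem is Fredholm of index zero, so it is solvable if the homogeneous problem has only the zero solution [15].

Let $Y_0=O(1/\lambda)$ have these jumps. The jumps of $Y_0(\lambda)Y_0(\overline\lambda)^\dagger$ cancel, so this product is entire and vanishes. Thus $Y_0=0$ on the real axis, and everywhere by continuation. This proves existence for all data. By uniqueness, $Y$ equals its reflection.

The exponential decay of the jumps gives a full expansion (6). It can be differentiated in $\lambda$ and in the lower coefficients of $\theta$, and it holds for the continuation of $\Psi_j$ to $|\arg\lambda-j\pi/n|<\pi/n$. By construction,

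$$\Psi_0=E(\lambda)\lambda^{iK},\qquad E\text{ entire, and unitary on }\mathbb R.\tag{9}$$

Therefore $A:=\lambda\Psi_\lambda\Psi^{-1}$ is entire. It equals the polynomial part of $i(\nu-\lambda\theta_\lambda)M\sigma M^{-1}$, and

$$A(0)=iE(0)KE(0)^{-1}.\tag{10}$$

Conversely, let $A$ be a traceless polynomial matrix, anti-Hermitian on $\mathbb R$, such that $\lambda\Psi_\lambda=A\Psi$ has a formal solution (6). Its canonical Stokes solutions [3] satisfy conditions 1 and 3 for unique $s_j$. Condition 2 holds because $\Psi^\dagger\Psi$ is constant on each half-axis. They are bounded at $0$ because $A(0)$ is anti-Hermitian. Hence they solve $\mathrm{RH}_n$.

### 3.2 General solution

Take $n=3$, $\theta=\frac43\lambda^3+z\lambda$, and constant $s_j$. By Liouville's theorem, $\Psi_z\Psi^{-1}=Q-i\lambda\sigma$ with

$$F=2i(m_1)_{12},\qquad \overline F=2i(m_1)_{21}.\tag{11}$$

The series $\mathcal M=M\sigma M^{-1}$ is determined recursively by $\mathcal M_z=[Q-i\lambda\sigma,\mathcal M]$ and $\mathcal M^2=I$. The polynomial parts of $-i\lambda\mathcal M$ and $-4i\lambda^3\mathcal M$ are $Q-i\lambda\sigma$ and $V$. Thus (5) holds, and $F$ solves (3) on the whole real line.

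Now take any local solution of (3) near $z_0$, and compute the Stokes multipliers of $A(\cdot,z_0)$. The global solution built from them has the same matrix $A(\cdot,z_0)$. This matrix determines $F,F',F''$ at $z_0$, so the two solutions coincide. Together with (7), (8) and (10), this proves the following.

**Theorem 1.** *For each $\nu\in\mathbb R$, every solution of (3) is global. Formula (11) is a bijection from the triples $(s_1,s_2,s_3)\in\mathbb C^3$ onto the solutions. The first integral satisfies $2\cosh2\pi\rho=\operatorname{tr}GG^\dagger$.*

### 3.3 Explicit cases

Two problems with $\theta=\lambda^n$ can be solved explicitly. They are versions of the confluent hypergeometric [16] and parabolic cylinder [3, 6] models. In both we put $c=2i(m_1)_{12}$, and write $Q_c$ for $Q$ with $F$ replaced by $c$.

In each case, eliminating the first row of the linear system gives Whittaker's equation, and

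$$(\Psi_0)_{21}=\overline c\,(2i)^{-\kappa-1}\lambda^{-1/2}W_{\kappa,p}(2i\lambda^n),$$

with $\kappa,p$ as listed below. We use the continuation formula [17, §13.14]

$$W_{\kappa,p}(\xi)-e^{2\pi i\kappa}W_{\kappa,p}(\xi e^{-2\pi i})=\frac{2\pi i\,e^{\pi i\kappa}\,W_{-\kappa,p}(\xi e^{-\pi i})}{\Gamma(\frac12+p-\kappa)\Gamma(\frac12-p-\kappa)}.$$

Comparing it with $\Psi_1=\Psi_0L(s_1)$ gives

$$s_1=-\frac{2\pi i\,e^{2\pi i\kappa}(2i)^{-2\kappa-1}\,\overline c}{\Gamma(\frac12+p-\kappa)\Gamma(\frac12-p-\kappa)}.\tag{12}$$

- **Confluent hypergeometric model.** Let $\Psi^{\rm ch}_{\nu,s}$ solve $\mathrm{RH}_1(\nu;s)$. Here $A=i(\nu-\lambda)\sigma+Q_c$. If $\pm\rho$ are the eigenvalues of $K$, then (8) and (10) give
$$\rho^2=\nu^2+|c|^2,\qquad \cosh2\pi\rho=\cosh2\pi\nu+\tfrac12e^{2\pi\nu}|s|^2.\tag{13}$$
We have $\kappa=i\nu-\frac12$ and $p=i\rho$, so (12) becomes
$$c=c^{\rm ch}(\nu,s):=2^{-2i\nu}e^{\pi\nu}\,\overline s\;\Pi(\nu,\rho),\qquad \Pi(\nu,\rho)=\frac{i}{2\pi}\Gamma(1+i\nu+i\rho)\Gamma(1+i\nu-i\rho).\tag{14}$$
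Given $c$, the first relation in (13) fixes $\rho$, and (14) fixes $s$. The second relation then follows from
$$\rho^2-\nu^2=2|\Pi(\nu,\rho)|^2(\cosh2\pi\rho-\cosh2\pi\nu).\tag{15}$$
Hence $s\mapsto c^{\rm ch}(\nu,s)$ is a bijection of $\mathbb C$.

- **Parabolic cylinder model.** For $r\in\mathbb C$ put $e^{2\pi\beta}=1+|r|^2$, and let $\Psi^{\rm pc}_r$ solve $\mathrm{RH}_2(-\beta;r,-\overline re^{-2\pi\beta})$. Here $G$ is unitary, so $K=0$ and $\Psi_\lambda=2(Q_c-i\lambda\sigma)\Psi$. The formal exponent of this system gives $|c|^2=\beta$. With $\kappa=-\frac14-\frac i2\beta$ and $p=\frac14$, formula (12) and the duplication formula yield
$$c=c^{\rm pc}(r):=-\frac{\overline r}{\sqrt{2\pi}}\,e^{-i\pi/4-\pi\beta/2}\,2^{2i\beta}\,\Gamma(1-i\beta).\tag{16}$$
This is also a bijection of $\mathbb C$. The system is invariant under $\Psi(\lambda)\mapsto\sigma\Psi(-\lambda)\sigma$, so $m_1$ is off-diagonal and $m_2$ is diagonal.

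## 4. Connection formulas

We use the Deift–Zhou method [3, 6], with small parameter $\varepsilon=|z|^{-3/4}$. All contours and discs are fixed in the scaled variable $\lambda/|z|^{1/2}$. Each case has three ingredients:

- a deformation $X$ of $\Psi$;
- an outer approximation $\mathcal N=Ne^{-ig\sigma}$, where $g=\theta+O(1/\lambda)$ and $N=(I+N_1/\lambda+\cdots)\lambda^{i\nu\sigma}$;
- in small discs, bounded local solutions $P$ with the same jumps and unitarity conditions as $X$.

Put $R=X\mathcal N^{-1}$ outside the discs and $R=XP^{-1}$ inside. This matrix is unitary on the real axis, and its reflection is analytic in the discs. On the circle around a real centre $\lambda_*$, its jump will have the form

$$P\mathcal N^{-1}=B\bigl(I+m_1^*/\zeta+m_2^*/\zeta^2+\cdots\bigr)B^{-1}.$$

Here $\zeta$ is a local coordinate, the $m_j^*$ belong to a fixed model, and $B^{\pm1}$ are analytic and bounded uniformly in $z$.

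Outside the discs, lower triangular jumps will lie in $\operatorname{Im}g>0$ and upper triangular jumps in $\operatorname{Im}g<0$. They then give jumps of $R$ that are exponentially close to $I$ in $L^1\cap L^\infty$. So $R$ is the sum of a convergent Neumann series, whose first term gives

$$F=2i(N_1)_{12}+\sum_{\lambda_*}\frac{2i\,(Bm_1^*B^{-1})_{12}(\lambda_*)}{\zeta'(\lambda_*)}+\text{error}.\tag{17}$$

A neglected term of order $\varepsilon^j$ in the series contributes $O(|z|^{1/2}\varepsilon^j)$ to the error.

### 4.1 $z\to-\infty$

Put $y=-z$, $k=\sqrt y/2$ and $g=\theta$. Define

$$r_+=s_1,\qquad r_-=e^{2\pi\nu}s_3,\qquad d_\pm=e^{\pi\beta_\pm}=\sqrt{1+|r_\pm|^2},\qquad \mu=\nu+\beta_+-\beta_-,\tag{18}$$

$$t_+=-\overline r_+/d_+^2,\qquad t_-=e^{2\pi\nu}\,\overline r_-/d_-^2,\qquad w=s_2-t_++t_-.\tag{19}$$

Writing $U(s_2)=U(t_+)U(w)U(-t_-)$ in (8), we obtain

$$G=C_+\,U(d_+^2w)\,e^{\pi\mu\sigma}\,C_-,\qquad C_\pm=\frac1{d_\pm}\begin{pmatrix}1&-\overline r_\pm\\ r_\pm&1\end{pmatrix}\in SU(2).\tag{20}$$

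**Deformation.** In the upper half-plane, $\operatorname{Im}\theta$ has the sign of $(\operatorname{Re}\lambda)^2-\frac13(\operatorname{Im}\lambda)^2-k^2$. Move $\Sigma_1$ and $\Sigma_3$ so that they start at $k$ and $-k$ and lie in $\operatorname{Im}\theta>0$.

Open lenses above $(0,k)$ and $(-k,0)$, inside $\operatorname{Im}\theta<0$, whose boundaries follow $\Sigma_2$ near the origin. Set $X=\Psi_1U(t_+)$ in the right lens, $X=\Psi_2U(t_-)$ in the left lens, and $X=\Psi_j$ in the remaining deformed sectors. Then $XH$ is unitary on the real axis, where

$$H=I,\quad d_+^{-\sigma},\quad e^{\pi\nu\sigma}d_-^{-\sigma},\quad e^{\pi\nu\sigma}$$

on $(k,\infty)$, $(0,k)$, $(-k,0)$, $(-\infty,-k)$ respectively. Indeed, on the two middle intervals $XH$ equals $\Psi_0C_+$ and $\Psi_3e^{\pi\nu\sigma}C_-^{-1}$.

**Outer approximation.** The same unitarity conditions are satisfied by

$$N=D^\sigma,\qquad D=\lambda^{i\mu}(\lambda-k)^{-i\beta_+}(\lambda+k)^{i\beta_-}.$$

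**Local solutions.** Let $H_*$ be the value of $H$ just to the right of the centre $\lambda_*$. The table lists the jumps of $XH_*$ counterclockwise, and the model that has those jumps. Inside the discs, the contours are taken to be preimages of the model rays.

| $\lambda_*$ | $\zeta$ | $\zeta'(\lambda_*)$ | Jumps | Model $\Psi^*$ |
|---|---|---|---|---|
| $k$ | $\sqrt{\theta-\theta(k)}$ | $\sqrt2\,y^{1/4}$ | $L(r_+),\ U(t_+)$ | $\Psi^{\rm pc}_{r_+}$ |
| $0$ | $-\theta$ | $y$ | $U(d_+^2w)$ | $J\Psi^{\rm ch}_{-\mu,-d_+^2w}J^{-1}$ |
| $-k$ | $\sqrt{\theta(-k)-\theta}$ | $\sqrt2\,y^{1/4}$ | $U(-\overline r_-),\ L(r_-/d_-^2)$ | $J\Psi^{\rm pc}_{\overline r_-}J^{-1}$ |

Take $P=h^\sigma\Psi^*(\zeta)H_*^{-1}$, so that $B=h^\sigma$. In the three discs, $h$ is respectively

$$D\zeta^{i\beta_+}e^{-i\theta(k)},\qquad d_+^{-1}D\zeta^{-i\mu},\qquad e^{\pi\nu}d_-^{-1}D\zeta^{-i\beta_-}e^{-i\theta(-k)}.$$

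These functions are analytic, and have modulus one on the real axis. At the centres,

$$h(\pm k)^2=2^{-2i\mu\pm i\beta_\pm}\,y^{i\nu\pm\frac32i\beta_\pm}e^{\pm\frac23iy^{3/2}},\qquad h(0)^2=2^{2i(\mu-\nu)}y^{i(\nu-3\mu)}.$$

The three values of $2i(m_1^*)_{12}$ are

$$c^{\rm pc}(r_+),\qquad -\overline{c^{\rm ch}(-\mu,-d_+^2w)},\qquad -\overline{c^{\rm pc}(\overline r_-)}.$$

By (20), the model at the origin has the same $\rho$ as $F$.

**Error.** On the circles, the jump of $R$ is $I+\varepsilon\Delta_1+\varepsilon^2\Delta_2+O(\varepsilon^3)$. Around $0$ we have $\Delta_1=0$. Around $\pm k$, the matrix $\Delta_1$ is off-diagonal and $\Delta_2$ is diagonal. The term of the Neumann series that is quadratic in $\Delta_1$ is also diagonal. Hence only the origin contributes to $F$ at order $\varepsilon^2$, and the error in (17) is $O(y^{1/2}\varepsilon^3)$.

**Theorem 2.** *With the notation (14), (18) and (19), every solution of (3) satisfies, as $y\to+\infty$,*

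$$F(-y)=y^{-\frac14+i\nu}\sum_\pm a_\pm\, e^{\pm i\left(\frac23y^{3/2}+\frac32\beta_\pm\log y\right)}+a_0\,y^{-1+i(\nu-3\mu)}+O(y^{-7/4}),\tag{21}$$

*where*

$$a_\pm=\mp\frac{\overline r_\pm}{2\sqrt\pi}\,e^{\mp i\pi/4-\pi\beta_\pm/2}\,2^{\pm3i\beta_\pm-2i\mu}\,\Gamma(1\mp i\beta_\pm),\qquad a_0=-2^{-2i\nu}e^{-\pi\nu}d_+d_-\,w\,\Pi(\mu,\rho).\tag{22}$$

*Moreover $\beta_\pm=2|a_\pm|^2$ and $\rho^2=\mu^2+|a_0|^2$. Each triple $(a_+,a_-,a_0)\in\mathbb C^3$ occurs for exactly one solution.*

The last assertion follows from the bijections of Section 3.3. The amplitudes $a_\pm$ determine $\beta_\pm$, $\mu$ and $r_\pm$. Then $a_0$ determines $w$, and hence $s_2$.

### 4.2 $z\to+\infty$, $s_2=0$

Take $g=\theta$ and $N=\lambda^{i\nu\sigma}$. For a small $\delta>0$, merge $\Sigma_1$ and $\Sigma_3$ along $(0,i\delta\sqrt z)$, and continue them from its endpoint in their original directions. These contours lie in $\operatorname{Im}\theta>0$, and the merged segment carries $L(s_1+s_3)$.

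In $|\lambda|<\delta\sqrt z$ take $\zeta=\theta$ and

$$P=(\lambda/\zeta)^{i\nu\sigma}\,\Psi^{\rm ch}_{\nu,s_1+s_3}(\zeta).$$

The jump on the circle has an expansion in powers of $\varepsilon^2$. So (17) gives $F=c^{\rm ch}(\nu,s_1+s_3)z^{-1-2i\nu}+O(z^{1/2}\varepsilon^4)$.

If also $s_1+s_3=0$, the merged segment disappears. Then $M$ has the single jump $L(s_1\lambda^{-2i\nu}e^{2i\theta})$ in the upper half-plane. We move it to the steepest descent path through the saddle $i\sqrt z/2$, where it is exponentially close to $I$. Hence

$$\overline F\sim-\frac{s_1}\pi\int\lambda^{-2i\nu}e^{2i\theta}\,d\lambda\sim-s_1e^{\pi\nu}(z/4)^{-i\nu}\operatorname{Ai}(z).$$

### 4.3 $z\to+\infty$, $s_2\ne0$

Put $b=\sqrt{z/2}$ and $\omega=(\lambda^2+b^2)^{1/2}\sim\lambda$, with cut $[-ib,ib]$. Let

$$g=\tfrac43\omega^3,\qquad \phi=\arg s_2,\qquad \nu_*=\pi^{-1}\log|s_2|-\nu.$$

**Deformation.** We factor

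$$U(s_2)=L(1/s_2)\,Z\,L(1/s_2),\qquad Z=s_2^{\sigma}J,$$

and open a lens around $(0,ib)$. Set $X=\Psi_1L(1/s_2)$ in its right half and $X=\Psi_2L(-1/s_2)$ in its left half. The cut then carries the jump $Z$.

In the first quadrant, $\operatorname{Im}g>0$ wherever $0<\arg(\lambda^2+b^2)<2\pi/3$, and the second quadrant is symmetric. These regions contain $\Sigma_1$, $\Sigma_3$ and the boundaries of the lens. Near $0$ we merge each boundary with the adjacent ray. On $\Sigma_2$ above $ib$ we have $\operatorname{Im}g<0$.

**Outer approximation.** Choose $\chi$ with $e^{2i\chi}=-e^{-i\phi}$, and put

$$N=D_\infty^{-\sigma}e^{\alpha J}D^\sigma,\qquad \alpha=\frac1{4i}\log\frac{\lambda+ib}{\lambda-ib},$$

$$D=e^{i\chi}\Bigl(\frac\lambda{\omega+b}\Bigr)^{i\nu_*}\Bigl(\frac{\lambda+\omega}b\Bigr)^{i\nu},\qquad D_\infty=e^{i\chi}(2/b)^{i\nu}.$$

Across $(0,ib)$, from right to left, $\alpha$ decreases by $\pi/2$. The product of the two boundary values of $D$ is $e^{2i\chi-\pi(\nu+\nu_*)}=-1/s_2$. Hence $\mathcal N$ has the jump $Z$. It satisfies the unitarity conditions because $|D|=1$ for $\lambda>0$ and $|D|=e^{-\pi\nu}$ for $\lambda<0$. Finally, $2i(N_1)_{12}=ibD_\infty^{-2}$.

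**Local solutions.** Near $ib$, conjugation by $s_2^{\sigma/2}$ turns the four jumps into $U(1),L(1),J,L(1)$. Moreover $g$ vanishes to order $3/2$ and $N$ has a fourth-root singularity. This is the standard Airy configuration, whose local solution satisfies $P\mathcal N^{-1}=I+O(1/g)=I+O(\varepsilon^2)$ on the circle [18].

Near $0$, multiply $X$ and $\mathcal N$ on the right by $Z^{-1}$ in the second quadrant. This removes the cut, and all functions are continued from the first quadrant. Put $\zeta=(g-\frac43b^3)^{1/2}$, so that $\zeta'(0)=(2z)^{1/4}$. We have

$$ZL(s)Z^{-1}=U(-s_2^2s),\qquad Ze^{\pi\nu\sigma}=e^{\pi\nu_*\sigma}e^{i\phi\sigma}J.$$

The local conditions are therefore those of

$$\mathrm{RH}_2\bigl(\nu_*;\ s_1+1/s_2,\ -s_2(1+s_2s_3)\bigr)\quad\text{with phase }\zeta^2.\tag{23}$$

By Section 3.1, this problem has a unique solution $\Psi^*$, which is independent of $z$. Unitarity gives

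$$2i\,m_1^*=\begin{pmatrix}\eta&q\\ \overline q&-\eta\end{pmatrix},\qquad \eta\in\mathbb R,\quad q\in\mathbb C.\tag{24}$$

Take $P=B\Psi^*(\zeta)$, with $B=N\zeta^{-i\nu_*\sigma}e^{-\frac43ib^3\sigma}$. This factor is analytic, and

$$B(0)=D_\infty^{-\sigma}e^{\pi J/4}h^\sigma,\qquad h^2=-e^{-i\Theta},\qquad \Theta=\tfrac13(2z)^{3/2}+\tfrac32\nu_*\log2z+\phi.\tag{25}$$

Thus $2i(Bm_1^*B^{-1})_{12}(0)=iD_\infty^{-2}\bigl(\operatorname{Im}(qh^2)+i\eta\bigr)$. The error in (17) is $O(z^{1/2}\varepsilon^2)$. Together with Section 4.2, this proves the following.

**Theorem 3.** *As $z\to+\infty$, every solution of (3) behaves in one of two ways.*

*(a) If $s_2=0$, then*

$$F=c_+z^{-1-2i\nu}+O(z^{-5/2}),\qquad c_+=2^{-2i\nu}e^{\pi\nu}(\overline s_1+\overline s_3)\,\Pi(\nu,\rho),\tag{26}$$

*and $\rho^2=\nu^2+|c_+|^2$. If $c_+=0$ and $F\not\equiv0$, then $F\sim-\overline s_1e^{\pi\nu}(z/4)^{i\nu}\operatorname{Ai}(z)$.*

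*(b) If $s_2\neq0$, then, with $q$, $\eta$, $\Theta$ given by (23)–(25),*

$$F=-i\frac{s_2}{|s_2|}\Bigl(\frac z8\Bigr)^{i\nu}\left[\sqrt{\frac z2}+\frac{\operatorname{Im}(\overline q\,e^{i\Theta})+i\eta}{(2z)^{1/4}}+O(z^{-1})\right].\tag{27}$$

### 4.4 Particular cases

- **Real solutions.** For $\nu=0$, $s_3=-\overline s_1$ and $s_2=0$, the two waves in (21) are complex conjugates and $a_0=-c_+$. These are the Ablowitz–Segur solutions of $\mathrm P_{\rm II}$ treated in [7].

- **Exponentially decaying solutions.** For each $a\neq0$ there is exactly one solution with $F\sim a(z/4)^{i\nu}\operatorname{Ai}(z)$. Its amplitudes satisfy
$$|a_\pm|^2=\frac1{4\pi}\log\bigl(1+e^{\mp2\pi\nu}|a|^2\bigr),$$
so they differ whenever $\nu\ne0$.

- **Growing solutions.** Problem (23) is the RH problem of $\mathrm P_{\rm IV}$ [3, 14], at the origin of its independent variable. When $\rho=0$ it reduces to the parabolic cylinder model, so that $\eta=0$ and $q=c^{\rm pc}(s_1+1/s_2)$. This includes the real case of [4]. We do not claim a closed form for $q$ and $\eta$ in general.

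## 5. Self-similar solutions

### 5.1 Initial data

We ask when (2) has a limit, as $t\to0^+$, in the distributions on $\mathbb R\setminus\{0\}$. On $x>0$, Theorem 3 shows that $u$ diverges if $s_2\ne0$, and tends to $c_+x^{-1-2i\nu}$ if $s_2=0$.

On $x<0$, the two waves in (21) have size $\tau^{-3/4}$ and frequency of order $\tau^{-3/2}$. They tend to zero after an integration by parts. The remainder is $O(\tau^{3/4})$ on compact sets. What is left is

$$a_0\,|x|^{-1+i(\nu-3\mu)}\,\tau^{3i(\mu-\nu)},$$

which converges exactly when $a_0=0$ or $\mu=\nu$. The latter condition means $|r_+|=|r_-|$.

If $s_2=0$ and $|r_+|=|r_-|$, put $c_-=a_0$. Formulas (22) and (26) then read

$$c_\pm=\pm2^{-2i\nu}\,\Pi(\nu,\rho)\bigl(e^{\pm\pi\nu}\overline r_++e^{\mp\pi\nu}\overline r_-\bigr),\qquad \rho^2=\nu^2+|c_+|^2.\tag{28}$$

Conversely, suppose that $c_\pm$ are given and that $r_\pm$ solve (28) with equal moduli. By (13) and (15), the solution with these $r_\pm$ and $s_2=0$ has first integral $\rho$. It therefore has the given $c_\pm$.

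For $\nu\ne0$, system (28) has a unique solution $r_\pm$, and

$$|c_+|^2-|c_-|^2=2|\Pi|^2\sinh(2\pi\nu)\,\bigl(|r_+|^2-|r_-|^2\bigr).$$

For $\nu=0$, it is solvable exactly when $c_-=-c_+$, and we may then take $r_+=r_-$. We have proved the following.

**Theorem 4.** *The solution (2) has a distributional limit on $\mathbb R\setminus\{0\}$ as $t\to0^+$ if and only if $s_2=0$ and either $a_0=0$ or $|a_+|=|a_-|$. Consider the datum $c_\pm|x|^{-1-2i\nu}$ on $\pm x>0$, with $c_-\ne0$.*

- *If $\nu\ne0$, it is attained by a solution (2) if and only if $|c_+|=|c_-|$. That solution is unique.*
- *If $\nu=0$, it is attained if and only if $c_-=-c_+$.*

In particular, there are arbitrarily small data of this form that no solution (2) attains.

### 5.2 Spirals in space

Identify $\mathbb R^3$ with the traceless Hermitian $2\times2$ matrices, so that $T^2=|T|^2I$. The curve flow associated with (1) is the third-order part of the Fukumoto–Miyazaki model of a vortex filament [19]. For the unit tangent it reads

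$$T_t+\bigl(T_{xx}+\tfrac32|T_x|^2T\bigr)_x=0.\tag{29}$$

Given a traceless Hermitian $K$ and unit vectors $T_\pm$, we seek a smooth solution of the form

$$T(x,t)=\tau^{-iK}\,\mathcal T(x/\tau)\,\tau^{iK},\qquad \lim_{t\to0^+}T(x,t)=|x|^{-iK}T_\pm|x|^{iK}\quad(\pm x>0).\tag{30}$$

The initial curve consists of two logarithmic spirals with axis $K$. It is a corner if $K=0$, and it is folded onto itself if $T_+=-T_-$. As in the total integral formulas of [20], we obtain the limits of $\mathcal T$ by evaluating the RH problem at $\lambda=0$.

**Reduced equation.** The profile satisfies

$$\bigl(\mathcal T''+\tfrac32|\mathcal T'|^2\mathcal T\bigr)'=z\mathcal T'+i[K,\mathcal T].$$

Choose a parallel frame, that is, $\Phi(z)\in SU(2)$ with $\mathcal T=\Phi^{-1}\sigma\Phi$ and $Q:=\Phi'\Phi^{-1}$ off-diagonal. Then $\mathcal T''+\frac32|\mathcal T'|^2\mathcal T=-i\Phi^{-1}V_1\Phi$. By the first identity in (4), the profile equation is equivalent to

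$$i\Phi K\Phi^{-1}=V_0+zQ+i\nu(z)\sigma\tag{31}$$

for some real function $\nu(z)$. Differentiate this and use the second identity in (4). The diagonal part gives $\nu'=0$, and the off-diagonal part gives (3).

Conversely, let $F$ solve (3), and let $K_F$ be its matrix (8). By (9) and (10), $\Phi_F=E(0)$ satisfies $\Phi_F'=Q\Phi_F$ and (31) with $K=K_F$. Put $\mathcal T_F=\Phi_F^{-1}\sigma\Phi_F$. The pairs $(K,\mathcal T)$ are therefore exactly

$$(K,\mathcal T)=(CK_FC^{-1},\,C\mathcal T_FC^{-1}),\qquad C\in SU(2).\tag{32}$$

**Exclusion of $s_2\neq0$.** Condition (30) says that $|z|^{iK}\mathcal T(z)|z|^{-iK}\to T_\pm$ as $z\to\pm\infty$. If $s_2\ne0$, then (27) gives

$$\Phi\bigl(z+\pi/\sqrt{2z}\bigr)=\bigl(Q(z)/|F(z)|+o(1)\bigr)\Phi(z).$$

Since $Q$ anticommutes with $\sigma$, we get $\mathcal T(z+\pi/\sqrt{2z})=-\mathcal T(z)+o(1)$. So the limit at $+\infty$ does not exist.

**A coordinate on the sphere.** For a unit vector $T$, let $Y$ solve

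$$\lambda Y_\lambda=i(K-\lambda T)Y,\qquad Y\lambda^{-iK}\to I\quad(\lambda\to0).$$

Let $\ell_K(T)\subset\mathbb C^2$ be the line of vectors $v$ such that $Yv\to0$ as $\lambda\to+i\infty$. This construction commutes with the action of $SU(2)$.

We claim that $\ell_K:S^2\to\mathbb{CP}^1$ is a bijection. By equivariance, it suffices to show for every $K$ that the line $\mathbb Ce_2$, with $e_2=(0,1)^\top$, has exactly one preimage.

The Cholesky factorization gives unique $\nu,s$ such that $e^{2\pi K}=GG^\dagger$ with $G=L(s)e^{\pi\nu\sigma}$. Let $E^{\rm ch}$ be the entire factor (9) of $\Psi^{\rm ch}_{\nu,s}$. The second column of this model decays at $+i\infty$, so

$$T^{\rm ch}=E^{\rm ch}(0)^{-1}\sigma E^{\rm ch}(0)\quad\text{satisfies}\quad\ell_K(T^{\rm ch})=\mathbb Ce_2.\tag{33}$$

Now let $T=\Phi^{-1}\sigma\Phi$, with $\Phi\in SU(2)$, be any preimage. The system satisfied by $\Phi Y$ has a canonical solution $\Psi_0=\Phi YC$. The constant $C$ is in $SU(2)$ and preserves $\mathbb Ce_2$, so it is diagonal. Then $C\Phi Y=C\Psi_0C^{-1}$ is the solution, in sector $0$, of a problem $\mathrm{RH}_1$. Its monodromy at $0$ shows that its matrix (8) is $K$. It is therefore $\Psi^{\rm ch}_{\nu,s}$, and $T=T^{\rm ch}$. This proves the claim.

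**Limits for $s_2=0$.** Write $K=K_F$. In Section 4.2 the local model has this same $K$, and $R(0)\to I$. Hence

$$\Phi_F=R(0)\,z^{-i\nu\sigma}E^{\rm ch}(0)\,z^{iK}.$$

In Section 4.1 we have $\Psi_0C_+=Rh^\sigma J\Psi^{\rm ch}(\zeta)J^{-1}$ just to the right of the origin. By (20), conjugation by $C_+J$ takes the matrix (8) of that model to $K$. Hence

$$\Phi_F=R(0)\,h(0)^\sigma JE^{\rm ch}(0)(C_+J)^{-1}y^{iK}.$$

Both limits $T_\pm$ therefore exist for $\mathcal T_F$. Using $J^{-1}\sigma J=-\sigma$ and (33), we find

$$\ell_K(T_+)=\mathbb Ce_2,\qquad \ell_K(-T_-)=\mathbb C\,C_+Je_2=\mathbb C\,(1,s_1)^\top.\tag{34}$$

These lines are distinct, so $T_+\ne-T_-$.

**Inversion.** Let $K$ and $T_+\neq-T_-$ be given. Choose $C\in SU(2)$ with $Ce_2\in\ell_K(T_+)$. By (32) and (34), the profile $C\mathcal T_FC^{-1}$ solves our problem exactly when

$$s_2=0,\qquad K_F=C^{-1}KC,\qquad C(1,s_1)^\top\in\ell_K(-T_-).$$

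The second condition determines $\nu$ and $s_1+s_3$, by the Cholesky factorization. The third determines $s_1$, because $\ell_K(-T_-)\neq\ell_K(T_+)$.

The only freedom is to replace $C$ by $Ce^{i\gamma\sigma}$ with $\gamma$ real. This conjugates the $S_j$, and hence $\Psi$ and $\mathcal T_F$, by $e^{-i\gamma\sigma}$. It leaves $C\mathcal T_FC^{-1}$ unchanged. We have proved the following.

**Theorem 5.** *Let $K$ be any traceless Hermitian matrix, and let $T_\pm$ be unit vectors. If $T_+\ne-T_-$, then (29) has exactly one smooth solution of the form (30). If $T_+=-T_-$, it has none.*

Existence in the planar case, where $T_\pm$ are orthogonal to $K$, is due to Dunst and Kokocki [12]. Theorem 5 adds existence for non-planar spirals, uniqueness, and the necessity of the condition $T_+\neq-T_-$.

## 6. Conclusions

The first part of the article solves the scaling reduction of the complex mKdV equation, including the phase parameter omitted in [1]. All solutions are global, and their three amplitudes at $-\infty$ are explicit coordinates on the solution space. At $+\infty$, a single Stokes multiplier decides between decay and growth like $\sqrt{z/2}$. Two features have no analogue for real solutions. The imbalance between the two waves at $-\infty$ changes the logarithmic phase of the algebraic tail, and the correction to the growing regime involves the general $\mathrm P_{\rm IV}$ problem (23).

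The second part applies these formulas to singular initial data. The phase shift of the tail gives the exact condition under which a self-similar solution has a limit at $t=0$ away from the origin. For the curve flow, the only obstruction is that the initial spiral be folded. The uniqueness statements concern self-similar solutions; uniqueness in larger classes is not addressed.
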